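# A short proof of the Lax representation and integrability of the Jacobi–Rosochatius problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jovanović found a Lax representation for motion on an ellipsoid under Hooke, Rosochatius and separable polynomial potentials, and proved that the motion is completely integrable even when semi-axes coincide. We give a short, self-contained proof that works for all values of the parameters. The Lax equation follows by comparing poles. Involutivity and independence of the spectral integrals both follow by differentiating one identity. As complements, we derive the billiard Lax equation, the Chasles and Poncelet theorems, and the large Lax pair of the Jacobi problem.

## 1. The theorem

Let $A=\operatorname{diag}(a_0,\dots,a_n)$ with $a_i>0$ and $n\ge1$, and let $E=\{\langle A^{-1}x,x\rangle=1\}$. Fix real numbers $\mu_0,\dots,\mu_n$ and a real polynomial $p(\lambda)$. Terms containing $\mu_i$ are omitted when $\mu_i=0$. The phase space is
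$$M=\{(x,y):\ x\in E,\ \langle A^{-1}x,y\rangle=0,\ x_i\ne0\text{ if }\mu_i\ne0\}\subset T^*E,$$
with canonical one-form $\langle y,dx\rangle$. Its Poisson bracket is the Dirac bracket of the two constraints.

For a Laurent series $h$ at $\lambda=\infty$, let $[h]_+$ be its polynomial part and $[h]_{-1}$ its coefficient of $\lambda^{-1}$. Put
$$u_i=x_i^2,\qquad v_i=x_iy_i,\qquad w_i=y_i^2+\mu_i^2/x_i^2,$$
$$u=1+\sum_i\frac{u_i}{\lambda-a_i},\qquad v=\sum_i\frac{v_i}{\lambda-a_i},\qquad w=\Delta+\sum_i\frac{w_i}{\lambda-a_i},$$
$$\Delta=[p/u]_+,\qquad \Omega=[p/u^2]_+,\qquad V^+=-\tfrac12[p/u]_{-1}.$$
The constraints say exactly that $u(0)=v(0)=0$. The Hamiltonian is $H=\frac12\sum w_i+V^+$, and the equations of motion are
$$\dot x_i=y_i,\qquad \dot y_i=-\frac{\kappa x_i}{a_i}-\partial_iV^++\frac{\mu_i^2}{x_i^3},\qquad 
\kappa=\frac{\sum_i(w_i-x_i\partial_iV^+)/a_i}{|A^{-1}x|^2}.\tag{1}$$
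For constant $p=\sigma$ we have $\Delta=\Omega=\sigma$ and $V^+=\sigma|x|^2/2$. This is the Jacobi–Rosochatius problem. General $p$ gives the hierarchy of separable polynomial potentials of [J]; see the end of §2. Define
$$L=\begin{pmatrix}v&w\\-u&-v\end{pmatrix},\qquad B=\begin{pmatrix}0&-U\\1&0\end{pmatrix},\qquad U=\Omega+\frac\kappa\lambda .$$

Let $\alpha_0<\dots<\alpha_r$ be the distinct values of the $a_i$. Call $I_s=\{i:a_i=\alpha_s\}$ a *block*. Put $k_s=|I_s|$, and let $\rho$ be the number of blocks with $k_s\ge2$. For a set of indices $J$, write $u_J=\sum_{i\in J}u_i$, and similarly $v_J$, $w_J$. Set
$$P_{ij}=u_iw_j+u_jw_i-2v_iv_j=(x_iy_j-x_jy_i)^2+\frac{\mu_i^2x_j^2}{x_i^2}+\frac{\mu_j^2x_i^2}{x_j^2}\qquad(i\ne j),$$
$$C_J=u_Jw_J-v_J^2=\sum_{i<j\text{ in }J}P_{ij}+\sum_{i\in J}\mu_i^2,\qquad C_s=C_{I_s},$$
$$f_s=\sum_{i\in I_s}\Big(w_i+\Delta(a_i)x_i^2+\sum_{j\notin I_s}\frac{P_{ij}}{a_i-a_j}\Big).$$
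Let $\mathcal F$ consist of the $f_s$ and of the $P_{ij}$ with $i,j$ in a common block.

**Theorem 1.** *The following hold for all $A$, $\mu$ and $p$.*

**(a)** *The system (1) implies $\dot L=[L,B]$. If the $a_i$ are distinct, the two are equivalent for curves in $M$, and $L$ determines $(x,y)$ up to the reflections $(x_i,y_i)\mapsto(-x_i,-y_i)$.*

**(b)** *The members of $\mathcal F$ are first integrals. The $f_s$ and $C_s$ commute with all of $\mathcal F$. Functions $P_{ij}$ from different blocks commute.*

**(c)** *The system is integrable in the noncommutative sense. Almost everywhere, $\mathcal F$ has rank $2n-r-\rho$ and the family of the $f_s$ and $C_s$ has rank $r+\rho$. Almost every trajectory is a linear flow on an isotropic torus of dimension $r+\rho$, spanned by the Hamiltonian fields of the $f_s$ and $C_s$.*

**(d)** *The system is Liouville integrable. A complete commuting family consists of $f_1,\dots,f_r$ and the $C_J$, where $J$ runs over the initial segments of the blocks with $|J|\ge2$.*

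### Previous proofs

Theorem 1 collects the main results of Jovanović [J, Theorems 4.1, 5.1–5.3, 7.1 and Corollary 7.1]. There the Lax pair for constant $p$ is verified for a doubled flow, complexified, and reduced by a torus. Its extension to general $p$ is stated as a straightforward generalization. The commutation relations are obtained from the case of distinct axes by several degenerations at different rates. Independence rests on Davison's thesis on the geodesic flow [D] and on a perturbation argument that gives generic $\mu$ and $\sigma$.

For the geodesic flow, Jovanović and Jovanović [JJ, §4] replace some of the degenerations by Noether's theorem. They still need one for $\{f_s,f_t\}=0$, and they state completeness without proof. For distinct axes and constant $p$, Harnad and Winternitz [HW], following Moser [M], use an equivalent matrix $L$ and separate variables. They obtain commutativity from the Adler–Kostant–Symes theorem. Dullin and Hanßmann [DH] treat repeated eigenvalues in the related Neumann problem by symmetry reduction.

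### What is new

The contribution is the proof. It treats all multiplicities and potentials at once, and does not assume the case of distinct axes. It uses no auxiliary flow, limiting process, $r$-matrix or computation of Dirac brackets. It also removes the genericity condition on $\mu$ and $\sigma$ from the proof of completeness. Beyond elementary symplectic geometry, it needs only Sard's theorem and the standard torus lemma quoted in §3.4.

The individual devices are classical. Evaluating $\det L$ at the zeros of an off-diagonal entry is Jacobi's separation of variables, in the form used in [HW, S]. Polar coordinates in a block appear in [DH]. The $C_J$ are the partial Casimirs of [BH]. The saving comes from the *differential* of the separation relations, formula (7) below, which shows involutivity and rank at the same time.

## 2. The Lax equation: proof of (a)

For any Laurent series $h$ we have $[h/(\lambda-a)]_{-1}=[h]_+(a)$. Hence
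$$\partial_iV^+=\Big[\frac{p}{u^2}\,\frac{x_i}{\lambda-a_i}\Big]_{-1}=\Omega(a_i)x_i .$$
So (1) reads $\dot x_i=y_i$, $\dot y_i=-U(a_i)x_i+\mu_i^2/x_i^3$. The product rule then gives
$$\dot u_i=2v_i,\qquad \dot v_i=w_i-U(a_i)u_i,\qquad \dot w_i=-2U(a_i)v_i.\tag{2}$$
The Lax equation, written out, is
$$\dot u=2v,\qquad \dot v=w-Uu,\qquad \dot w=-2Uv.\tag{3}$$

The first equation in (3) is immediate. In each of the others, the difference of the two sides is rational in $\lambda$, and its finite poles are at most simple poles at $0$ and the $a_i$.

- At the $a_i$ the residues vanish, by (2).
- At $0$ there is no pole, because $u(0)=v(0)=0$.
- At infinity, modulo $O(\lambda^{-1})$, we have $U\equiv p/u^2$, $w\equiv p/u$, $\dot v\equiv0$ and $\dot w\equiv-2pv/u^2$. So the difference tends to zero.

Both differences therefore vanish, which proves (3).

Conversely, let the $a_i$ be distinct. The residues of $L$ give $(u_i,v_i,w_i)$, and hence $(x_i,y_i)$ up to a common sign. The residues of (3) give (2). The map $(x_i,y_i)\mapsto(u_i,v_i,w_i)$ is an immersion away from $(0,0)$, so there (2) forces the $i$-th pair of equations (1). If $(x_i,y_i)$ vanishes at some time, then $\mu_i=0$, and it vanishes at all times because (2) is linear. In that case the $i$-th pair of equations holds trivially. ∎

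**Agreement with the notation of [J].** There the potentials are defined by
$$F_i^{(1)}=x_i^2,\qquad F_i^{(k+1)}=a_iF_i^{(k)}-x_i^2V^{(k)},\qquad V^{(k)}=\sum_iF_i^{(k)}.$$
For $F_i=\sum F_i^{(k)}\lambda^{-k}$ and $V=\sum V^{(k)}\lambda^{-k}$, this says $F_i=x_i^2(1-V)/(\lambda-a_i)$. Summing over $i$ gives $1-V=1/u$. With $p=\sum\sigma_k\lambda^{k-1}$ we obtain $V^+=\frac12\sum\sigma_kV^{(k)}$ and $\Delta(a_i)x_i^2=\sum\sigma_kF_i^{(k)}$. Comparing residues and polynomial parts gives $\Omega u=\Delta+\sum x_i\partial_iV^+/(\lambda-a_i)$, which is the equation defining $\sum\sigma_k\Omega_k$ in [J]. Thus the potentials, matrices and integrals are those of [J], up to additive constants in the $C_J$.

## 3. Integrability: proof of (b), (c) and (d)

Let $R=\det L=uw-v^2$. At infinity, $w=p/u+2H/\lambda+O(\lambda^{-2})$, so $R=p+2H/\lambda+O(\lambda^{-2})$. Partial fractions give
$$R(\lambda)=p(\lambda)+\sum_{s=0}^r\Big(\frac{f_s}{\lambda-\alpha_s}+\frac{C_s}{(\lambda-\alpha_s)^2}\Big),\qquad 2H=\sum_sf_s.\tag{4}$$
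Let $Z$ be the family consisting of $f_1,\dots,f_r$ and the $C_s$ with $k_s\ge2$. It has $\delta=r+\rho$ members. The other $C_s$ are constants. Since $R(0)=0$, both $f_0$ and $H$ are affine functions of $Z$.

In §§3.1–3.3 we work on the dense open set $M^\circ$, of full measure, where all $x_i\ne0$. Commutation relations extend to $M$ by continuity.

### 3.1. Polar coordinates

Let $J$ be a nonempty subset of a block. Write the corresponding parts of $x$ and $y$ as
$$x_J=q\theta,\qquad y_J=\zeta\theta+\eta/q,\qquad q>0,\quad|\theta|=1,\quad\eta\perp\theta .$$
Then $\langle y_J,dx_J\rangle=\zeta\,dq+\langle\eta,d\theta\rangle$. Since $a_i$ is constant on $J$, the constraints do not involve $(\theta,\eta)$. So $M^\circ$ is an open subset of a symplectic product $M'\times T^*S^{|J|-1}$, where $M'$ carries $q$, $\zeta$ and the variables outside $J$.

The $P_{ij}$ with $i,j\in J$ depend only on $(\theta,\eta)$, and hence so does $C_J$. Moreover,
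$$u_J=q^2,\qquad v_J=q\zeta,\qquad w_J=\zeta^2+C_J/q^2 .$$
The function $C_J$ commutes with itself and with every function on $M'$. Therefore it commutes with $u_I,v_I,w_I$ whenever $I\supset J$ or $I\cap J=\emptyset$. Since $R$ is built from the block sums $u_{I_s},v_{I_s},w_{I_s}$, we get
$$\{C_J,f_s\}=0\ \text{ for all }s,\qquad \{C_J,C_I\}=0\ \text{ if }I\supset J\text{ or }I\cap J=\emptyset.\tag{5}$$
As $P_{ij}-C_{\{i,j\}}$ is constant, (5) contains every commutation relation in the theorem except $\{f_s,f_t\}=0$.

### 3.2. The key identity

Use polar coordinates in all the blocks, with radii $q_s$. The function $u=1+\sum q_s^2/(\lambda-\alpha_s)$ vanishes at $0$ and once between consecutive poles. So its zeros satisfy
$$0=\lambda_0<\alpha_0<\lambda_1<\dots<\lambda_r<\alpha_r .$$
Taking residues gives $q_s^2=\prod_j(\alpha_s-\lambda_j)/\prod_{t\ne s}(\alpha_s-\alpha_t)$, and this is positive for every interlacing choice of the $\lambda_j$. Thus $\lambda_1,\dots,\lambda_r$ are coordinates on the set of possible radii.

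Logarithmic differentiation gives $2\,dq_s/q_s=\sum_jd\lambda_j/(\lambda_j-\alpha_s)$. Hence
$$\sum_s\zeta_s\,dq_s=\sum_{j=1}^r\pi_j\,d\lambda_j,\qquad \pi_j:=\tfrac12v(\lambda_j).$$
So $M^\circ$ is an open subset of the symplectic product
$$\prod_{j=1}^rT^*(\alpha_{j-1},\alpha_j)\times\prod_{s=0}^rT^*S^{k_s-1}.\tag{6}$$

Because $u(\lambda_j)=0$, we have
$$R(\lambda_j)=-4\pi_j^2\qquad(j=0,\dots,r),$$
where $\lambda_0=\pi_0=0$. Differentiate this identity using (4):
$$\sum_{s=0}^r\Big(\frac{df_s}{\lambda_j-\alpha_s}+\frac{dC_s}{(\lambda_j-\alpha_s)^2}\Big)=-8\pi_j\,d\pi_j-R'(\lambda_j)\,d\lambda_j=:\beta_j .$$
Here $\beta_0=0$. The square matrix $\big(1/(\lambda_j-\alpha_s)\big)$ is invertible, since a nonzero function $\sum c_s/(\lambda-\alpha_s)$ has at most $r$ zeros. Consequently, at every point of $M^\circ$,
$$\boxed{\ \operatorname{span}\{df_s,\ dC_s\}_{s}=\operatorname{span}\{\beta_1,\dots,\beta_r,\ dC_0,\dots,dC_r\}.\ }\tag{7}$$

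Each covector on the right belongs to a different factor of (6). So these covectors are pairwise orthogonal for the Poisson tensor, and the nonzero ones are linearly independent. In particular $\{f_s,f_t\}=0$. Together with (4) and (5), this proves (b).

### 3.3. Independence

We have $\beta_j\ne0$ wherever $\pi_j\ne0$. It remains to count functions on a single sphere factor.

Relabel a block as $\{1,\dots,k\}$, with $k\ge2$. We claim that the $2k-3$ functions
$$C_{\{1,2\}};\qquad P_{1l},\ C_{\{1,\dots,l\}}\quad(l=3,\dots,k)\tag{8}$$
are independent almost everywhere on $T^*S^{k-1}$. The map $(x,y)\mapsto(\theta,\eta)$ is a surjective submersion, so we may check this in the unconstrained variables $(x,y)\in\mathbb R^{2k}$.

Put $m_{ij}=x_iy_j-x_jy_i$. Then $\partial P_{il}/\partial y_l=2x_im_{il}$, and $\partial P_{il}/\partial x_l$ equals $-2y_im_{il}$ plus a function of $x$. In particular $dC_{\{1,2\}}\ne0$ almost everywhere. The variables $x_l,y_l$ first appear in the pair with index $l$ in (8), and
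$$\frac{\partial(P_{1l},C_{\{1,\dots,l\}})}{\partial(x_l,y_l)}=4m_{1l}\sum_{1<i<l}m_{1i}m_{il}+(\text{terms linear in }y).$$
This polynomial in $y$ is nonzero, because its coefficient of $y_2y_l^2$ is $4x_1^2x_2$. The Jacobian matrix of (8) is block triangular, so the claim follows.

Let $G$ consist of $f_1,\dots,f_r$ and the functions (8) of all blocks with $k_s\ge2$. It contains $Z$. Since $\sum_s(k_s-1)=n-r$, it has
$$r+2(n-r)-\rho=2n-\delta$$
members. By (7), their differentials span the same space as $\beta_1,\dots,\beta_r$ together with the differentials of the functions (8). So the members of $G$ are independent almost everywhere.

The family in (d) is a subfamily of $G$. It has $r+(n-r)=n$ members, and they commute by (5) and (b). This proves (d).

Also, almost everywhere $Z$ has rank $\delta$ and $\mathcal F$ has rank at least $2n-\delta$. The latter rank cannot be larger, since the differentials of $\mathcal F$ annihilate the $\delta$ independent Hamiltonian fields of $Z$. This gives the ranks in (c).

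### 3.4. Tori

The sublevel sets of $H$ are compact. Indeed, $V^+$ is bounded on $E$, so a bound on $H$ bounds $|y|$ and keeps $x_i$ away from zero when $\mu_i\ne0$. As $H$ is an affine function of $Z$, the map $G:M\to\mathbb R^{2n-\delta}$ is proper. Its critical values have measure zero by Sard's theorem, and it is a submersion almost everywhere. Hence almost every point lies on a regular fibre.

A component of a regular fibre is a compact connected $\delta$-manifold. By (b), the $\delta$ Hamiltonian fields of $Z$ are tangent to it and commute, and by regularity they are everywhere independent on it. A compact connected $\delta$-manifold with $\delta$ such fields is a torus on which the fields are constant [A, §49]. This torus is isotropic because the members of $Z$ commute. The flow of $H$ on it is linear because $H$ is affine in $Z$. This proves (c) and completes the proof of Theorem 1. ∎

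## 4. Complements

This section is not needed for Theorem 1. It reproves the billiard theorems [J, Theorems 6.1 and 6.2] and the second Lax pair of [J, Theorem 3.1]. Throughout, $p=\sigma$ is constant.

### 4.1. Billiards

Let the $a_i$ be distinct. A particle moves inside $E$ according to $\ddot x_i=-\sigma x_i+\mu_i^2/x_i^3$ and reflects elastically. A *state* is an impact point $x\in E$ with an outgoing velocity $y$ such that
$$\gamma:=v(0)=-\langle A^{-1}x,y\rangle>0.$$
Put $K=w(0)$. Hats denote the next state. We exclude the exceptional states for which $R$ is constant in $\lambda$. Let $m$ be the number of nonzero $\mu_i$.

**Theorem 2.**

**(a)** *Up to the reflections of the pairs $(x_i,y_i)$ with $\mu_i=0$, the billiard map is equivalent to $\hat L=WLW^{-1}$, where*
$$W=\begin{pmatrix}1&-\tau/\lambda\\0&1\end{pmatrix}\begin{pmatrix}c&\sigma b\\-b&c\end{pmatrix},\qquad (c:b)=(K:-2\gamma),\qquad \tau=-\frac{2\gamma}{|A^{-1}\hat x|^2}.$$

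**(b)** *For a generic trajectory, $R$ has $n+m+1$ zeros if $\sigma\ne0$ and $n+m$ zeros if $\sigma=0$. They are real and simple. For each zero $\xi$, all the extended arcs of the trajectory are tangent to the confocal quadric $\sum x_i^2/(a_i-\xi)=1$.*

**(c)** *If such a trajectory is periodic, then every trajectory with the same caustics is periodic with the same period.*

Tangency is meant algebraically: for $\sigma\le0$ the contact may be imaginary or at infinity. Up to a scalar factor, $W$ is the matrix of [J], which is due to Fedorov [F] when $\mu=0$.

*Proof of (a).* Between impacts, (2) and (3) hold with $U=\sigma$, so $B$ is constant. Thus $L(t)=e^{-tB}Le^{tB}$, where
$$e^{-tB}=c-bB,\qquad c=\cos(\sqrt\sigma\, t),\qquad b=\sin(\sqrt\sigma\, t)/\sqrt\sigma,$$
with $b=t$ if $\sigma=0$. In particular,
$$u(\lambda;t)=c^2u+2bc\,v+b^2w.\tag{9}$$
At $\lambda=0$ this equals $b(2c\gamma+bK)$. The second factor vanishes at some time before $b$ ceases to be positive. For $\sigma>0$ this holds because $c$ goes from $1$ to $-1$. For $\sigma\le0$ it holds because $c/b\to\sqrt{-\sigma}$ and
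$$-K-2\gamma\sqrt{-\sigma}=\sum_i\frac{(y_i+\sqrt{-\sigma}\,x_i)^2+\mu_i^2/x_i^2}{a_i}>0,$$
where equality would give $R\equiv\sigma$. So the next impact exists, and there $b>0$ and $2c\gamma+bK=0$.

A reflection replaces $y$ by $y+\tau A^{-1}x$, where $2v(0)+\tau u'(0)=0$ for the incoming data. Conjugation by the first factor of $W$ sends $(u,v,w)$ to
$$\big(u,\ \ v+\tau u/\lambda,\ \ w+2\tau v/\lambda+\tau^2u/\lambda^2\big).$$
These functions are regular at $0$, by $u(0)=0$ and the reflection law. They have the same residues at the $a_i$, and the same values at infinity, as the reflected functions. So they equal the reflected functions.

Hence $R$ is conserved, and so is $\gamma=\sqrt{-R(0)}$. The incoming value of $v(0)$ is therefore $-\gamma$, which gives the formula for $\tau$. Conversely, $\hat L$ determines the next state up to reflections, and $x_i$ never changes sign when $\mu_i\ne0$.

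*Proof of (b).* Formula (4) does not use the constraints, so it still holds, with $C_i=\mu_i^2$. Generically all $x_i$, $f_i$ and $v(\lambda_j)$ are nonzero. Then $R$ has the stated number of zeros, counted with multiplicity. It is negative at the points $\lambda_0,\dots,\lambda_n$, which interlace its poles. It changes sign across each simple pole and tends to $+\infty$ at each double pole. This gives at least $n+m$ zeros at which $R$ changes sign, so all its zeros are real and simple.

At a zero $\xi$, the quadratic form (9) in $(c,b)$ has discriminant zero. So the equation $u(\xi)=0$ of the quadric restricts to the arc as plus or minus the square of a linear form in $(c,b)$. This is the asserted tangency.

*Proof of (c).* We use a matrix form of the Pell equation for periodic billiards; compare [DR]. The caustics determine $R$ up to a constant factor. The factor is $1$ unless $\sigma=0$ and $\mu=0$, and in that case we remove it by rescaling the speed. So let $L$ and $\tilde L$ come from two states with the same $R$, the first of period $N$. Let $T$ and $\tilde T$ be the products of their first $N$ matrices $W$, normalized as in the proof of (a), so that $\det W=1$ and $b>0$.

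Since $T$ commutes with $L$, we have $T=\varphi+\psi L$ with rational functions $\varphi,\psi$ satisfying $\varphi^2+\psi^2R=1$. On the Riemann sphere, $T$ is holomorphic away from $0$. The matrix $L$ has a pole at each $a_i$. It vanishes nowhere, because $R$ has simple zeros and $L(\infty)=-B$. So $\varphi$ and $\psi$ are holomorphic away from $0$, and $\psi(a_i)=0$. Therefore
$$\Gamma=\tilde T(\varphi+\psi\tilde L)^{-1}$$
has determinant $1$ and is holomorphic away from $0$.

Near $0$, let $\omega=\sqrt{-R}$ with $\omega(0)=\gamma$. For each state, complete the eigenvector $(1,-u/(v+\omega))^T$ of $L$ to a holomorphic eigenbasis $Q$ with $\det Q=1$. Then $Q(0)$ is upper unitriangular. In these bases each $W$ is $\operatorname{diag}(\chi,\chi^{-1})$. The first row of $W$ gives $\chi=\tau b/\lambda+O(1)$, with $\tau b<0$.

Now $\varphi+\psi\tilde L$ has the same diagonal form as $T$. So the powers of $\lambda$ and the signs cancel in $\Gamma$. Thus $\Gamma$ is holomorphic at $0$, and $\Gamma(0)$ is upper triangular with positive diagonal. By Liouville's theorem $\Gamma$ is constant. Its value at infinity is a combination of $1$ and $B$, and the lower left entry of $B$ is $1$. Hence $\Gamma=1$, that is, $\tilde T=\varphi+\psi\tilde L$. So $\tilde L$ returns to itself after $N$ steps.

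It remains to check the signs of the coordinates with $\mu_i=0$. The vector $z_i=(y_i,-x_i)^T\ne0$ evolves by $W(a_i)$ and is killed by $\operatorname{res}_{a_i}L$. So after $N$ steps it is multiplied by $\varphi(a_i)$ on both trajectories. The first trajectory gives $\varphi(a_i)=1$, so the second closes too. By symmetry, the least periods agree. ∎

### 4.2. The large Lax pair

Return to the flow (1), with $\mu=0$. Put
$$\nu=A^{-1}x,\qquad z_\pm=y\pm\lambda x,\qquad h=\sigma+\lambda^2,\qquad D=A-xx^T.$$
The $(n+1)\times(n+1)$ matrices of [J] can be written as
$$L^*=z_-z_+^T-hD,\qquad B^*=(\dot\nu\nu^T-\nu\dot\nu^T+\lambda A^{-1})/|\nu|^2.$$
With $e=\nu/|\nu|^2-x$, the constraints and (1) give
$$\dot z_--B^*z_-=-\lambda z_-+he,\qquad |\nu|^2B^*D=\lambda-\nu z_+^T.$$
Replace $\lambda$ by $-\lambda$ and transpose, using $B^*(-\lambda)^T=-B^*(\lambda)$. This gives
$$\dot z_+^T+z_+^TB^*=\lambda z_+^T+he^T,\qquad |\nu|^2DB^*=\lambda+z_-\nu^T.$$
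Also $\dot D=-xz_+^T-z_-x^T$. So the operator $d/dt-[B^*,\cdot\,]$ sends both $z_-z_+^T$ and $hD$ to $h(ez_+^T+z_-e^T)$. Hence $\dot L^*=[B^*,L^*]$. ∎
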